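\documentclass{article}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dfct}{def}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\begin{document}

\title{A short proof of the transport characterization\\ of large scale Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kempton, Lippner and M\"unch bounded their linear, quadratic and exponential
curvatures of a graph in terms of transport maps, and deduced that the three
notions of non-negative curvature agree. We give a short proof of their whole
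theorem, with the same constants. The new ingredient is a direct comparison:
whenever the exponential curvature is negative, it is the largest of the three.
\end{abstract}

\section{Introduction}

Ricci curvature bounds on graphs are usually formulated either through optimal
transport~\cite{Ollivier} or through gradient estimates for the heat
semigroup~\cite{BE}. Kempton, Lippner and M\"unch~\cite{KLM} combined the two
approaches, using a gradient taken over balls of radius $R$. Three different
gradient estimates led them to three curvatures. Their main
theorem~\cite[Theorem~1.12]{KLM} shows that all three are governed by one
matching problem between the neighborhoods of two nodes. It is this theorem that
makes their curvature conditions checkable, for instance on the hexagonal
lattice.

The proof in~\cite{KLM} treats the curvatures one at a time. Showing that they
are $-\infty$ in the absence of a matching takes two families of test functions
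and three computations. The lower bounds take four estimates, since the quadratic
curvature needs one for each of two signs, and every estimate runs over four
classes of nodes. The closest later work we know is by
M\"unch~\cite[Section~4.1]{Munch}. For $R=1$ he uses linear programming duality to
identify non-negative exponential curvature with non-negative Ollivier sectional
curvature; one direction is extended to general metrics in~\cite[Lemma~1]{CMS}.
These arguments do not address the quantitative bounds, and for the linear and
quadratic curvatures \cite{Munch} relies on~\cite{KLM}.

In this note we compare the curvatures with each other before any matching is
considered. The substitutions $f=ce^{g}$ and $f=ce^{g/2}$ show that a negative
exponential curvature is an upper bound for the other two. This helps in both
directions. The value $-\infty$ has to be established only for the exponential
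curvature, and lower bounds only for the linear and quadratic ones. We obtain the
latter from a single summation, after writing both curvature expressions in the
form $\Delta a(x)-\Delta b(y)$. The case distinctions by class of node and by sign
then disappear. The only outside result in the proof is Hall's marriage theorem,
which is also used in~\cite{KLM}.

Section~\ref{sec:curvatures} recalls the definitions, and Section~\ref{sec:bounds}
states the theorem and the comparison. The proof occupies
Sections~\ref{sec:comparison} and~\ref{sec:transport}. In
Section~\ref{sec:weighted} we explain how to include weights.

\subsection{Notation}

Let $G=(V,E)$ be a locally finite simple graph with combinatorial distance $d$,
and let $B_r(u)=\{v: d(u,v)\le r\}$. We fix an integer $R\ge1$ and nodes $x,y$
with $d(x,y)\le R$. For $f:V\to\R$ we put
\[
\Delta f(u)=\sum_{v\sim u}\bigl(f(v)-f(u)\bigr),\qquad
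\abs{\nabla_R f}(u)=\max_{v\in B_R(u)}\abs{f(v)-f(u)}.
\]
Powers are taken before $\Delta$ is applied, so $\Delta f^p$ means $\Delta(f^p)$.
An infimum over the empty set is $+\infty$.

\subsection{The three curvatures}\label{sec:curvatures}

The following are Definitions~1.2, 1.4 and~1.5 of~\cite{KLM}, with the first two
written as one formula.

\begin{definition}[Linear and quadratic curvature]
Let $p\in\{1,2\}$. A \emph{$p$-test function} is a function $f:V\to\R$, required
to be positive if $p=2$, such that $\abs{\nabla_R f}(x)=\abs{f(y)-f(x)}=1$. With
$\sigma=f(y)-f(x)\in\{\pm1\}$, let
\[
I_p(f)=\Delta\abs{\nabla_R f}^p(x)
+\sigma\left(\frac{\Delta f^p}{f^{p-1}}(x)-\frac{\Delta f^p}{f^{p-1}}(y)\right),
\]
where $f^0\equiv1$. Taking infima over the respective test functions, we set
\[
K_R(x,y)=\inf_f I_1(f),\qquad K_R^q(x,y)=\frac12\inf_f I_2(f).
\]
\end{definition}

\begin{definition}[Exponential curvature]
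For $r>0$, call $g:V\to\R$ \emph{$r$-admissible} if
$\norm{\nabla_R g}_\infty=g(y)-g(x)=r$. We set
\[
J(g)=\frac{\Delta e^g}{e^g}(x)-\frac{\Delta e^g}{e^g}(y),\qquad
K_R^e(x,y)=\inf\left\{\frac{J(g)}{r}: r>0,\ g\text{ is $r$-admissible}\right\}.
\]
\end{definition}

\subsection{Curvature bounds}\label{sec:bounds}

\begin{definition}[Transport map {\cite[Definition~1.10]{KLM}}]
A \emph{$y\to x$ transport map} is an injection $\phi:A\to B_1(x)$ with
$B_1(y)\setminus B_R(x)\subset A\subset B_1(y)$ and $d(v,\phi(v))\le R$ for every
$v\in A$. Its \emph{defect} is
\[
\dfct(\phi)=\abs*{B_1(x)\setminus\bigl(\phi(A)\cup B_R(y)\bigr)},
\]
and $\dfct(y\to x)$ is the infimum of the defects of all such maps.
\end{definition}

\begin{theorem}[Kempton, Lippner, M\"unch]\label{thm:main}~
\begin{enumerate}[(i)]
\item If no $y\to x$ transport map exists, then
$K_R(x,y)=K_R^q(x,y)=K_R^e(x,y)=-\infty$.
\item If one exists, then
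\[
K_R(x,y)\ge-\dfct(y\to x),\qquad
K_R^q(x,y)\ge-\tfrac32\dfct(y\to x),\qquad
K_R^e(x,y)\ge-\dfct(y\to x).
\]
\item The following conditions are equivalent.
\begin{enumerate}[(a)]
\item Transport maps exist in both directions, $y\to x$ and $x\to y$.
\item $\dfct(y\to x)=0$.
\item $K_R(x,y)\ge0$ and $K_R(y,x)\ge0$.
\item $K_R^q(x,y)\ge0$ and $K_R^q(y,x)\ge0$.
\item $K_R^e(x,y)\ge0$ and $K_R^e(y,x)\ge0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Our proof rests on the following comparison, which we have not seen in the
literature.

\begin{lemma}\label{lem:comparison}
If $K_R^e(x,y)<0$, then $K_R(x,y)\le K_R^e(x,y)$ and $K_R^q(x,y)\le K_R^e(x,y)$.
\end{lemma}

It is a multiplicative counterpart of~\cite[Theorem~1.3]{KLM}, which compares
$K_1$ with Ollivier curvature by using that $\abs{\nabla_1 f}$ is maximal at $x$.
We use instead that $\abs{\nabla_R f}/f$ is maximal at $x$.

\section{Proofs}

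\subsection{Comparison of the curvatures}\label{sec:comparison}

\begin{proof}[Proof of Lemma~\ref{lem:comparison}]
Let $g$ be $r$-admissible with $J(g)<0$, and let $p\in\{1,2\}$. Put $f=ce^{g/p}$,
where $c>0$ is chosen so that $f(y)=f(x)+1$. Then $e^{r/p}-1=1/f(x)$. Since
$\abs{e^t-1}\le e^{\abs t}-1$, we have
\[
\abs{f(v)-f(u)}\le (e^{r/p}-1)f(u)=\frac{f(u)}{f(x)}
\qquad\text{whenever } d(u,v)\le R,
\]
with equality for $(u,v)=(x,y)$. Thus $\abs{\nabla_R f}\le f/f(x)$ everywhere, with
equality at $x$. It follows that $f$ is a $p$-test function and that
$\Delta\abs{\nabla_R f}^p(x)\le\frac{\Delta f^p}{f^p}(x)$. As $f^p$ is a constant
multiple of $e^g$,
\[
I_p(f)\le\bigl(1+f(x)\bigr)\frac{\Delta f^p}{f^p}(x)-f(y)\frac{\Delta f^p}{f^p}(y)
=f(y)J(g).
\]
Now $1/f(y)=1-e^{-r/p}\le r/p$ and $J(g)<0$, so $I_p(f)/p\le J(g)/r$. Taking the
infimum over $r$ and $g$ proves both inequalities.
\end{proof}

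\subsection{Transport maps and curvature bounds}\label{sec:transport}

Hall's theorem~\cite{Hall} states that if a finite family of finite sets
$(N_v)_{v\in U}$ has no system of distinct representatives, then
$\abs{\bigcup_{v\in S}N_v}<\abs S$ for some $S\subset U$. The function $g$ in the
next proof is the exponential test function of~\cite{KLM}. We need no other.

\begin{proof}[Proof of Theorem~\ref{thm:main} (i)]
Apply Hall's theorem to $U=B_1(y)\setminus B_R(x)$ and $N_v=B_R(v)\cap B_1(x)$. We
get a non-empty $S\subset U$ such that $T=\bigcup_{v\in S}B_R(v)$ satisfies
$\abs{T\cap B_1(x)}<\abs S$. For $r>0$ let
\[
g=r(1_S+1_T).
\]
Then $g(x)=0$ and $g(y)=r$, and a node of value $0$ is at distance more than $R$
from every node of value $2r$. So $g$ is $r$-admissible. Since $S$ consists of
neighbors of $y$ and contains no neighbor of $x$,
\[
J(g)\le\bigl(\abs{T\cap B_1(x)}-\abs S\bigr)(e^r-1)+\deg(y).
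\]
Dividing by $r$ and letting $r\to\infty$ gives $K_R^e(x,y)=-\infty$. By
Lemma~\ref{lem:comparison}, the other two curvatures are $-\infty$ as well.
\end{proof}

For part (ii) we use a version of the easy half of Kantorovich duality. The same
dual constraint $b(v)\le a(u)$ appears in~\cite[Section~4.1]{Munch}.

\begin{lemma}\label{lem:sum}
Let $M\ge0$, and suppose that $a,b:V\to\R$ satisfy
\begin{equation}\label{eq:potentials}
a(x)=b(y),\qquad b(v)\le a(u)\ \text{ if } d(u,v)\le R,\qquad
a\ge a(x)-M\ \text{ on } B_1(x).
\end{equation}
Then $\Delta a(x)-\Delta b(y)\ge-M\dfct(\phi)$ for every $y\to x$ transport map
$\phi:A\to B_1(x)$.
\end{lemma}

\begin{proof}
Subtracting a common constant, we may assume $a(x)=b(y)=0$. The middle condition
then gives $b\le0$ on $B_R(x)$ and $a\ge0$ on $B_R(y)$. Hence
\[
\Delta b(y)=\sum_{B_1(y)}b\ \le\ \sum_{A}b\ \le\ \sum_{\phi(A)}a
\ \le\ \sum_{B_1(x)}a+M\dfct(\phi)=\Delta a(x)+M\dfct(\phi).\qedhere
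\]
\end{proof}

The pointwise inequalities used next correspond to those that \cite{KLM} applies
to the matched nodes and to the nodes counted by the defect. The identity
$a(x)=b(y)$ takes care of all other nodes.

\begin{proof}[Proof of Theorem~\ref{thm:main} (ii)]
For a $p$-test function $f$ we have $I_p(f)=\Delta a(x)-\Delta b(y)$, where
\[
a=\abs{\nabla_R f}^p+\frac{\sigma f^p}{f(x)^{p-1}},\qquad
b=\frac{\sigma f^p}{f(y)^{p-1}}.
\]
Here $a(x)=1+\sigma f(x)=\sigma f(y)=b(y)$. We check the other two conditions
in~\eqref{eq:potentials}.

Let $p=1$. If $d(u,v)\le R$, then
$a(u)-b(v)=\abs{\nabla_R f}(u)-\sigma(f(v)-f(u))\ge0$. Taking $v=x$ shows that
$a\ge b(x)=a(x)-1$ on $B_1(x)$. So \eqref{eq:potentials} holds with $M=1$.

Let $p=2$, and put $\lambda=f(y)/f(x)>0$. Then
$a=\abs{\nabla_R f}^2+(\lambda-1)f^2$ and $b=(1-\lambda^{-1})f^2$. If
$d(u,v)\le R$, then $\abs{\nabla_R f}^2(u)\ge(f(u)-f(v))^2$, and therefore
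\[
a(u)-b(v)\ge\lambda f(u)^2-2f(u)f(v)+\lambda^{-1}f(v)^2\ge0.
\]
If $u\in B_1(x)$, then $t=f(u)-f(x)$ lies in $[-1,1]$, and
\[
a(u)-a(x)\ge t^2-1+(\lambda-1)\bigl(t^2+2tf(x)\bigr)=\lambda t^2+2\sigma t-1\ge-3.
\]
So \eqref{eq:potentials} holds with $M=3$.

Lemma~\ref{lem:sum} now gives the bounds for $K_R$ and $K_R^q$. By
Lemma~\ref{lem:comparison}, $K_R^e(x,y)\ge\min\{0,K_R(x,y)\}$, which gives the
bound for $K_R^e$.
\end{proof}

In part (iii), the implication from (a) to (b) is an instance of the
Mendelsohn--Dulmage theorem~\cite{MD}. We prove it by a single exchange, an
argument of a standard kind for which we claim no novelty.

\begin{proof}[Proof of Theorem~\ref{thm:main} (iii)]
Inverting a $y\to x$ transport map of defect zero yields an $x\to y$ transport map
of defect zero. So (b) implies (c), (d) and (e) by part (ii). Each of these implies
(a) by part (i).

Assume (a), and fix an $x\to y$ transport map $\psi:D\to B_1(y)$. Choose a $y\to x$
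transport map $\phi$ for which the number of $u\in D$ with $\phi(\psi(u))=u$ is as
large as possible. Suppose that some $u\in D$ is not in the image of $\phi$. Set
$\phi(\psi(u)):=u$, overwriting the old value if there is one. The result is again
a transport map, because $u$ was unused and the domain has not shrunk. Since $\psi$
is injective, all earlier identities $\phi(\psi(u'))=u'$ survive, and this
contradicts maximality. Hence the image of $\phi$ contains
$D\supset B_1(x)\setminus B_R(y)$, that is, $\dfct(\phi)=0$.
\end{proof}

This finishes the proof of Theorem~\ref{thm:main}.

\subsection{Weighted graphs}\label{sec:weighted}

The curvatures are also defined in~\cite{KLM} for the Laplacian
$\Delta f(u)=\sum_v Q(u,v)(f(v)-f(u))$ of a weighted graph, where
$Q(u,v)=w(u,v)/m(u)$. In that setting one has to transport mass instead of nodes.
Indeed, let $R=1$ and take the path $x\sim y\sim v$ with edge weights $1,2$ and
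$m\equiv1$. Then $v\mapsto y$ is a transport map, but $g=(0,r,2r)$ has
$J(g)=2-e^r-e^{-r}$, so $K_1^e(x,y)=-\infty$.

Consider therefore matrices $\pi:B_1(x)\times B_1(y)\to[0,\infty)$ that vanish on
pairs at distance more than $R$, with row sums $\pi_1(u)\le Q(x,u)$ and column sums
$\pi_2(v)\le Q(y,v)$. A row or column is \emph{full} if equality holds. We call
$\pi$ a \emph{$y\to x$ plan} if all columns $v\notin B_R(x)$ are full, and we set
\[
\dfct(\pi)=\sum_{u\in B_1(x)\setminus B_R(y)}\bigl(Q(x,u)-\pi_1(u)\bigr).
\]
The $x\to y$ plans and their defects are defined symmetrically. With plans in place
of maps, Theorem~\ref{thm:main} holds for every locally finite weighted graph.
Lemma~\ref{lem:comparison} and the verification of~\eqref{eq:potentials} need no
change, and the remaining three steps read as follows.

\begin{enumerate}[(i)]
\item Replace Hall's theorem by Gale's supply--demand theorem~\cite{Gale}: in a
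finite bipartite graph with non-negative demands on one side and non-negative
supplies on the other, the demands can be met along the edges unless some set of
nodes demands more than its neighbors supply. If there is no $y\to x$ plan, this
gives $S$ and $T$ as before, with $Q(x,T)<Q(y,S)$. The same $g$ satisfies
$J(g)\le(Q(x,T)-Q(y,S))(e^r-1)+Q(y,V)$.

\item The display in the proof of Lemma~\ref{lem:sum} becomes
\[
\Delta b(y)\le\sum_{u,v}\pi(u,v)b(v)\le\sum_{u,v}\pi(u,v)a(u)
\le\Delta a(x)+M\dfct(\pi).
\]

\item Fix an $x\to y$ plan $\rho$, and by compactness choose a $y\to x$ plan $\pi$
minimizing $\sum\abs{\pi-\rho}$. If a row $u\notin B_R(y)$ of $\pi$ is not full,
then $\pi(u,v)<\rho(u,v)$ for some $v$. Raise this entry slightly. If column $v$
was full, it has an entry with $\pi(u',v)>\rho(u',v)$, which we lower by the same
amount. The result is a $y\to x$ plan closer to $\rho$, a contradiction. So
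$\dfct(\pi)=0$.
\end{enumerate}

\end{document}
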